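\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The open-closed map of an Anosov flow]{The open-closed map of an Anosov flow via homotopy classes of chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closed orbits of an Anosov flow on a three-manifold $M$ give Lagrangian cylinders in a Liouville manifold $\R\times M$. Cieliebak, Lazarev, Massoni and Moreno proved that these cylinders fail Abouzaid's generation criterion, by splitting their Hochschild homology and their open-closed map. We give a simpler proof of the full theorem, with integer coefficients. We sort Hochschild chains by the homotopy classes of their chords. This produces two subcomplexes for any Floer data, and the remaining quotient is acyclic by the K\"unneth formula. The proof dispenses with deformations of the Liouville structure, Novikov's theorem, special confinement lemmas for Floer curves, and the $A_\infty$ comparison between Floer and singular cochains.
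\end{abstract}

\maketitle

\section{Introduction}

A standard way to show that a family of Lagrangians split-generates a wrapped Fukaya category is Abouzaid's criterion~\cite{A10}: it suffices that the open-closed map send some Hochschild class of the family to the unit of symplectic cohomology. The co-cores of a Weinstein manifold have this property~\cite{G13,CDGG}.

Much less is known about Liouville manifolds which are not Weinstein. In dimension four, many examples come from a construction of Mitsumatsu~\cite{Mi95}, extended by Hozoori~\cite{Ho20} and Massoni~\cite{Ma25}, whose input is an Anosov flow. Cieliebak, Lazarev, Massoni and Moreno~\cite{CLMM} showed that the natural substitutes for co-cores in these examples fail the criterion. The purpose of this note is to simplify their proof.

\subsection{The orbit category}

Let $M$ be a closed connected oriented $3$-manifold. An \emph{Anosov Liouville manifold} is $V=\R_s\times M$ with a Liouville form
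$$\lambda=e^{-s}\alpha_-+e^s\alpha_+,$$
where $\alpha_\pm$ are smooth contact forms which induce opposite orientations, and whose kernels meet transversally along an Anosov vector field $X$. For each simple closed orbit $\Lambda$ of $X$, the form $\lambda$ vanishes on the cylinder $\cL_\Lambda=\R\times\Lambda$. This cylinder is therefore an exact Lagrangian, invariant under the Liouville flow. The \emph{orbit category} $\W_0(V)$ is the full subcategory of the wrapped Fukaya category $\W(V)$ on these objects. We write
$$\OC_0:\HH_{*-2}(\W_0(V))\longrightarrow SH^*(V)=SH^*_c(V)\oplus SH^*_{nc}(V)$$
for its open-closed map. The summands on the right are generated by the contractible and the non-contractible orbits.

\begin{thm}[Open-closed map, {\cite[Theorem 1]{CLMM}}]\label{thm:main}
For every Anosov Liouville manifold $V$, we have $SH^*_c(V)\cong H^*(M;\Z)$, and there is a decomposition $\HH_*(\W_0(V))=\HH^c_*\oplus\HH^{nc}_*$ with the following properties.
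\begin{enumerate}
\item $\OC_0$ maps $\HH^c_{*-2}$ into $SH^*_c(V)$, and $\HH^{nc}_{*-2}$ into $SH^*_{nc}(V)$.
\item $\HH^c_*\cong\bigoplus_\Lambda W_*$, with one copy of $W_*=\HH_*(C^*(S^1))$ for each simple closed orbit. The group $W_*$ has infinite rank and vanishes outside degrees $0$ and $1$.
\item $\OC_0(\HH^c_*)\subseteq H^2(M;\Z)\oplus H^3(M;\Z)$.
\end{enumerate}
In particular, the unit is not in the image of $\OC_0$, and $\ker\OC_0$ has infinite rank.
\end{thm}

As in~\cite{CLMM}, the decomposition has the following consequence.

\begin{thm}[Non split-generation, {\cite[Theorem 2]{CLMM}}]\label{thm:split}
No cylinder $\cL_\Lambda$ is split-generated by the other ones.
\end{thm}

\subsection{Comparison with the original proof}

The geometric reason for Theorem~\ref{thm:main} is the one discovered in~\cite{CLMM}. Reeb chords can be made to cross the weak-stable foliation in a single direction, so they cannot be linked by orbit segments into a contractible loop. What changes is the passage from this fact to Floer theory.

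In~\cite{CLMM}, generators are sorted by their \emph{position}, in the interior of $V$ or in its ends, and one has to prove that Floer curves respect this distinction for suitable perturbations. We sort them by their \emph{homotopy class}, which any continuous disk respects. The two resulting subcomplexes need not span the Hochschild complex. However, each graded piece of the quotient has a tensor factor whose cohomology vanishes for lack of Reeb chords.

\begin{remark}
The following ingredients of the original proof are no longer needed.
\begin{enumerate}
\item \emph{Control of the position of Floer curves}, by a maximum principle for products of interior generators and by the confinement lemmas of~\cite{CO18}. We also do not perturb the cylinders. One action estimate remains, and it serves only for the first half of (1) in Theorem~\ref{thm:main}.
\item \emph{Abouzaid's $A_\infty$ equivalence between Floer and singular cochains}~\cite{A11b}, and its extension to non-compact Lagrangians. A degree count replaces it (Lemma~\ref{lem:formal}).
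\item \emph{The deformation to a standard Liouville structure}, which relies on the contractibility theorem of~\cite{Ma25}. We keep $\lambda$ and rescale the contact forms at infinity (Lemma~\ref{lem:forms}).
\item \emph{Tautness and Novikov's theorem.} Haefliger's lemma, which is the two-dimensional first step in Novikov's proof, is enough (Lemma~\ref{lem:loop}).
\end{enumerate}
\end{remark}

The tools we use instead are classical. Splitting Floer complexes by homotopy classes is standard. Our use of it is modelled on the Hochschild homology of group rings~\cite{Bu85} and of quivers without oriented cycles~\cite{Ci86}. Lemma~\ref{lem:formal} is a case of Kadeishvili's formality criterion~\cite{K88}. Lemma~\ref{lem:forms} is essentially due to Hozoori~\cite{Ho20} (see also~\cite{Ba25}), and its cone argument goes back to~\cite{Mi95,ET98}. Lemma~\ref{lem:loop} is a version of the Topological Disk Lemma of~\cite{CLMM}, and the use of Haefliger's lemma in Anosov dynamics comes from~\cite{F70,PT72,Ve74}. We prove all three lemmas.

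\medskip
\textbf{Gradings and coefficients.} We work over $\Z$. Gradings come from the Lagrangian plane field $\langle\partial_s,X\rangle$, which is tangent to all the cylinders. A Hochschild chain $a_1\otimes\dots\otimes a_d$ has degree $\sum|a_i|-d+1$.

\section{Anosov Liouville manifolds}

Let $\phi_t$ be the flow of $X$, with stable and unstable line fields $E^s$ and $E^u$. We use two classical facts about the weak-stable bundle $E^{ws}=\langle X\rangle\oplus E^s$. It is of class $C^1$ and integrates to a foliation $\mathcal F^{ws}$~\cite{HPS}. Each leaf is either simply connected or contains a closed orbit which generates its fundamental group~\cite{Ve74}.

\subsection{Contact forms at infinity}

For large $T$, the manifold $V$ is the completion of the Liouville domain $[-T,T]\times M$. The contact forms on its two boundary components are $\beta_\pm=e^T\alpha_\pm+e^{-T}\alpha_\mp$. Viewed on $M$, they are pointwise independent, vanish on $X$, and induce opposite orientations. We may multiply them by positive functions, since this only moves the boundary along the Liouville flow. We may also reverse $X$. Neither operation changes $(V,\lambda)$ or the cylinders.

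\begin{lemma}\label{lem:forms}
After these operations, there is a $1$-form $\eta$ of class $C^1$ with $\ker\eta=E^{ws}$ which is positive on the Reeb vector fields $R_\pm$ of both $\beta_+$ and $\beta_-$.
\end{lemma}

\begin{proof}
The Lie derivatives $L_X\beta_\pm=\iota_Xd\beta_\pm$ vanish on $X$, so
$$L_X\beta_\pm=p_\pm\beta_\pm+q_\pm\beta_\mp,\qquad \iota_X(\beta_\pm\wedge d\beta_\pm)=\mp q_\pm\,\beta_+\wedge\beta_-$$
for some functions $p_\pm,q_\pm$. The orientations are opposite, so $q_+q_->0$. Reversing $X$ if necessary, we assume $q_\pm>0$.

In the coordinates $x_\pm=\beta_\pm$ on $TM/\langle X\rangle$, the linearized flow is $\dot x_\pm=p_\pm x_\pm+q_\pm x_\mp$. Along a nonzero solution, $x_+x_-$ has positive derivative wherever it vanishes. Hence the backward flow maps the cone $\{x_+x_-\leq0\}$ strictly into itself. At each point, one of the two coordinate axes makes an angle at least $\pi/4$ with $E^u$. Pulling such an axis back from $\phi_t(m)$ to $m$ gives lines in the cone which converge to $E^s(m)$ as $t\to\infty$. So $E^s$ lies in the cone and, being invariant, in its interior. This means that
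$$E^{ws}=\ker\eta,\qquad \eta=\beta_++\kappa\beta_-,\qquad\kappa>0.$$
Rescaling $\beta_\pm$ affects neither this co-orientation nor the signs of $q_\pm$. By symmetry, it remains to treat $\beta_+$.

Let $v$ span $E^s$ with $\beta_+(v)=1$, and put $\rho=(L_X\beta_+)(v)=p_+-q_+/\kappa$. From $(L_X\beta_+)(R_+)=0$ we get
$$\eta(R_+)=1-\kappa p_+/q_+=-\kappa\rho/q_+,$$
so we have to make $\rho$ negative. Now $\exp\int_0^\tau\rho\circ\phi_t\,dt=\beta_+(d\phi_\tau v)$ tends to $0$ uniformly as $\tau\to\infty$. Hence there are $\tau>0$ and a smooth function $\sigma>\rho$ with $\int_0^\tau\sigma\circ\phi_t\,dt<0$ on $M$. Set $h=\int_0^\tau(1-t/\tau)\,\sigma\circ\phi_t\,dt$. Replacing $\beta_+$ by $e^h\beta_+$ turns $\rho$ into
\[\rho+Xh<\sigma+Xh=\frac1\tau\int_0^\tau\sigma\circ\phi_t\,dt<0.\qedhere\]
\end{proof}

We fix such contact forms. The condition is open, so we may take them generic, with nondegenerate Reeb orbits and nondegenerate Reeb chords between the countably many $\Lambda$.

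\subsection{Homotopy classes of Reeb chords}

Haefliger's lemma states that if a co-oriented $C^1$ foliation of codimension one has a contractible closed transversal, then some loop in a leaf has a holonomy germ which is the identity on exactly one side (\cite{Ha62}; see~\cite{F70} for class $C^1$).

\begin{lemma}\label{lem:loop}
A piecewise smooth loop $\gamma$ in $M$ with $\eta(\dot\gamma)\geq0$ and $\eta(\dot\gamma)\not\equiv0$ is not contractible.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ smoothly by stopping at its corners, and let $I$ be a closed interval on which $\eta(\dot\gamma)>0$. Let $\chi$ be the flow of a smooth vector field $Y$ with $\eta(Y)\geq1$. Since $\eta$ is $C^1$, we have $|(\chi_a^*\eta-\eta)(\dot\gamma)|\leq C|a|$ for $|a|\leq 1$. Choose a positive function $f$ on the circle with $\dot f>Cf$ outside $I$, and put $\gamma_\eps(t)=\chi_{\eps f(t)}(\gamma(t))$. For small $\eps>0$ we have $\eta(\dot\gamma_\eps)\geq\eps(\dot f-Cf)>0$ outside $I$, and $\eta(\dot\gamma_\eps)>0$ on $I$ by continuity. So $\gamma$ is homotopic to a closed transversal.

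A loop in a leaf of $\mathcal F^{ws}$ is homotopic in that leaf to a point or to a nonzero multiple of a closed orbit. Its holonomy is therefore trivial or has derivative different from $1$. It is never the identity on exactly one side, and Haefliger's lemma finishes the proof.
\end{proof}

Let $L,L'$ be two of the cylinders. A \emph{class} from $L$ to $L'$ is a connected component of the space of paths in $V$ from $L$ to $L'$. It is \emph{trivial} if $L=L'$ and it contains the constant paths. Consider a cyclic sequence of classes $g_i$ from $L_i$ to $L_{i+1}$, $i\in\Z/d$. We call it \emph{contractible} if representatives of the $g_i$ can be joined, by paths in the $L_i$, into a contractible loop. This does not depend on the representatives. A sequence of trivial classes is contractible.

\begin{corollary}\label{cor:classes}\leavevmode
\begin{enumerate}
\item[(a)] No closed Reeb orbit is contractible, and no trivial class contains a Reeb chord.
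\item[(b)] In a contractible sequence, either all classes are trivial, or some nontrivial class contains no Reeb chord.
\end{enumerate}
\end{corollary}

\begin{proof}
A counterexample to any of these claims gives a contractible loop in $V$ made of Reeb trajectories, at least one, and of paths in the cylinders, which we may take smooth. Project it to $M$. The form $\eta$ is positive on the Reeb trajectories by Lemma~\ref{lem:forms}, and zero on the other pieces, which lie in orbits of $X$. This contradicts Lemma~\ref{lem:loop}.
\end{proof}

\section{Open-closed map and non split-generation}

We use the definitions of~\cite{A10,G13}. The complex $CW^*(L,L')$ is freely generated by the time-one chords of a generic Hamiltonian $H$, equal at infinity to the square of the radial coordinate $r$. The products $\mu^k$ count disks with boundary on the Lagrangians and boundary punctures asymptotic to chords. The open-closed map counts such disks with an interior output puncture, asymptotic to a periodic orbit. The Liouville rescalings in these definitions preserve the cylinders and all classes. Since $\mu^1$ counts strips, we have a splitting of complexes by classes,
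$$CW^*(L,L')=\bigoplus_gCW^*_g.$$
Besides the energy identity, we need two standard properties of these objects; see~\cite{Vi99,S08,AS10,R13}.
\begin{itemize}
\item[(I)] \emph{Invariance.} Different choices of contact form and Floer data are related by continuation functors, which also count punctured disks. On homology, these are compatible with the open-closed maps and with the splitting of $SH^*(V)$ by free homotopy classes.
\item[(M)] \emph{Reduction to Morse theory.} Let $L,L'$ be equal or disjoint, and let $g$ contain no Reeb chord. Then $H^*(CW_g)$ is zero if $g$ is nontrivial, and is the ring $H^*(L)$ if $g$ is trivial. If no Reeb orbit is contractible, then $SH^*_c(V)$ is the ring $H^*(V)$.
\end{itemize}
Property (M) is seen by computing with a small perturbation of a radial Hamiltonian, whose trajectories in the given class are all constant. Its conclusion concerns cohomology, so it holds for every $H$.

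We begin with an algebraic lemma. Let $R=\Z[x]/(x^2)$ with $|x|=1$.

\begin{lemma}\label{lem:formal}
If $A$ is a torsion-free $A_\infty$-algebra over $\Z$ with cohomology ring $R$, then $\HH_*(A)\cong\HH_*(R)$. This group is free of infinite rank in degrees $0$ and $1$, and zero otherwise.
\end{lemma}

\begin{proof}
Since $R$ is free, it carries an $A_\infty$-structure with $\mu^1=0$ and a quasi-isomorphism to $A$~\cite{K80}. Let $\mu^k$ be its first nonzero product with $k\geq3$. This is a Hochschild cocycle of the unital algebra $R$, so it is cohomologous to a normalized cocycle. The latter is determined by its value on $(x,\dots,x)$, which has degree $k+(2-k)=2$ and so vanishes. Thus $\mu^k$ is a coboundary, and we remove it by an $A_\infty$-isomorphism which differs from the identity only in arity $k-1$. Composing these isomorphisms for increasing $k$, we get a quasi-isomorphism from the ordinary algebra $R$ to $A$. By the length filtration and the K\"unneth formula, it induces an isomorphism on Hochschild homology.

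The normalized Hochschild complex of $R$ has the basis $1\otimes x^{\otimes k}$ in degree $0$ and $x\otimes x^{\otimes k}$ in degree $1$, for $k\geq0$. Its differential is zero, because the two terms in the boundary of $1\otimes x^{\otimes k}$ have signs $1$ and $(-1)^k(-1)^{k-1}=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:classes}(a) and (M) give $SH^*_c(V)\cong H^*(M;\Z)$.

Fix any Floer data. The Hochschild complex $CC_*$ of $\W_0(V)$ has a basis of cyclically composable words $a_1\otimes\dots\otimes a_d$ of chords. Let $CC^c_*$ be spanned by the words whose classes are all trivial. Let $CC^{nc}_*$ be spanned by the words whose sequence of classes is not contractible. These two sets of words are disjoint.

\medskip
\textit{Step 1.} $CC^c_*$ and $CC^{nc}_*$ are subcomplexes, and $\OC_0$ sends $CC^{nc}_*$ to combinations of non-contractible orbits.

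The differential replaces a cyclically consecutive string of letters by the output $b$ of a disk with these inputs. The disk shows that $b$ is in the class of the path obtained by joining the inputs along boundary arcs. So $b$ is trivial if the inputs are, and the old word is contractible if the new one is. Likewise, a curve counted by $\OC_0$ is a free homotopy from its output orbit to a loop joining its inputs. If the orbit is contractible, then so is the word.

\medskip
\textit{Step 2.} The quotient $Q=CC_*/(CC^c_*\oplus CC^{nc}_*)$ is acyclic.

Filter $Q$ by word length. Up to a shift, the $d$-th graded piece is the direct sum of the complexes
$$CW^*_{g_1}\otimes\dots\otimes CW^*_{g_d}$$
over the contractible sequences $(g_1,\dots,g_d)$ which are not entirely trivial. By Corollary~\ref{cor:classes}(b) and (M), each such product has an acyclic factor. All factors are free over $\Z$, so the product is acyclic. By induction, every stage of the filtration is acyclic, and hence so is their union $Q$.

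Writing $\HH^c_*$ and $\HH^{nc}_*$ for the homology of the two subcomplexes, we obtain the decomposition $\HH_*(\W_0(V))=\HH^c_*\oplus\HH^{nc}_*$.

\medskip
\textit{Step 3.} $\HH^c_*\cong\bigoplus_\Lambda W_*$.

By Step 1, the chords in the trivial class span an $A_\infty$-subalgebra $A_\Lambda\subseteq CW^*(\cL_\Lambda,\cL_\Lambda)$. By definition, $CC^c_*=\bigoplus_\Lambda CC_*(A_\Lambda)$. The cohomology ring of $A_\Lambda$ is $H^*(\cL_\Lambda)=R$, by Corollary~\ref{cor:classes}(a) and (M). Applying Lemma~\ref{lem:formal} to $A_\Lambda$ and to $C^*(S^1)$ proves (2).

It already follows that $\OC_0$ misses the unit. A preimage would lie in $\HH_{-2}=\HH^{nc}_{-2}$, which maps into $SH^0_{nc}(V)$, whereas the unit is a nonzero element of $SH^0_c(V)$.

\medskip
\textit{Step 4.} $\OC_0(\HH^c_*)\subseteq SH^*_c(V)$.

A given class in $\HH_*(A_\Lambda)$ is represented by words of length at most some $d$. Continuation functors do not lengthen words, and they preserve triviality of classes as in Step 1. By (I), it suffices to find one choice of Floer data, depending on $\Lambda$ and $d$, for which no curve with at most $d$ inputs $a_i$, all trivial, has a non-contractible output $y$.

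Start with the given data, and let $K=\{r\leq r_0\}$ be a Liouville domain such that $H=r^2$ outside $K$. Write $\cA=\int(H\,dt-\lambda)$ for the action. Since $\lambda$ vanishes on $\cL_\Lambda$, the energy identity for such a curve gives
\begin{equation}\label{eq:energy}
\frac{\cA(y)}{w_0}\ \geq\ \sum_i\frac{\cA(a_i)}{w_i}-C.
\end{equation}
Here the $w_i>0$ are the weights of the ends, and $C$ bounds the term coming from the domain dependence of the Hamiltonian. The compactified spaces of domains with at most $d$ inputs are compact, so $C$, $w_i$ and $1/w_i$ are uniformly bounded.

Now multiply all Hamiltonians by $\eps>0$. This is allowed, as $\sqrt\eps\,r$ is the radial coordinate for a constant multiple of the contact form. The weights do not change, and $C$ becomes $\eps C$. Chords outside $K$ follow Reeb chords, so the $a_i$ lie in $K$ by Corollary~\ref{cor:classes}(a), and $\cA(a_i)=O(\eps)$. For small $\eps$, the periodic orbits in $K$ are short, hence contractible. So $y$ lies outside $K$ and follows a Reeb orbit of period $2\eps r$. If $\ell>0$ is a lower bound for all Reeb periods, then
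$$\cA(y)=-\eps r^2\leq-\ell^2/(4\eps).$$
The perturbations needed for nondegeneracy and transversality can be chosen so small that they change these estimates by less than $1$. As $\eps\to0$, the left side of~\eqref{eq:energy} tends to $-\infty$ and the right side stays bounded. So there is no such curve for small $\eps$.

\medskip
Steps 1 and 4 give (1). Claim (3) follows from (1) and (2), because $\OC_0$ raises degrees by $2$. Finally, an Anosov flow has closed orbits, so $\HH^c_*$ has infinite rank. It maps to the finitely generated group $H^*(M;\Z)$, so the kernel has infinite rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We follow the deduction in~\cite{CLMM}. Let $\mathcal B\subset\W_0(V)$ be the full subcategory on the cylinders other than $\cL_\Lambda$. Steps 1--3 apply to $\mathcal B$, compatibly with the inclusion. Hence the image of $\HH_*(\mathcal B)\to\HH_*(\W_0(V))$ has no component in the summand $\HH_*(A_\Lambda)\neq0$. If $\mathcal B$ split-generated $\cL_\Lambda$, this map would be an isomorphism, by Morita invariance of Hochschild homology~\cite[Lemma 5.2]{GPS}.
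\end{proof}

\section{Discussion}

\textbf{The two ends.} The Floer-theoretic part of the proof uses the dynamics only through Corollary~\ref{cor:classes} and the existence of a closed orbit. Part (b) of that corollary depends on having the same sign at both ends in Lemma~\ref{lem:forms}, and it cannot be dropped. For a cotangent fibre in $T^*S^1$, the analogue of (a) holds. However, the shortest Reeb chords at the two ends wind in opposite directions and form a contractible sequence, and the fibre does satisfy the generation criterion~\cite{A11a}.

\medskip
\textbf{Other Liouville manifolds.} Steps 1 and 2 apply in any dimension, to any family of disjoint connected objects satisfying Corollary~\ref{cor:classes}(b). In a different direction, Dimitroglou Rizell~\cite{DR24} proved with no dynamical hypothesis that a connected exact Lagrangian with ends in two boundary components has nonzero wrapped Floer cohomology. This suggests the following question, which our argument does not address.

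\begin{question}
Can a connected four-dimensional Liouville domain with disconnected boundary contain a family of Lagrangians satisfying Abouzaid's criterion?
\end{question}

\end{document}
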